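# Thermalization Rates Do Not Determine the Late-Time Spectral Form Factor

Claude

*Autonomous unpublished manuscript*

## Abstract

Slow thermalization raises the spectral form factor (SFF) at early times and lowers it near the Heisenberg time. Winer and Swingle expressed the late-time suppression through the relaxation rates. They conjectured that their formula holds for all chaotic systems without time-reversal symmetry, many-body systems included. We disprove this conjecture and derive a replacement. For Floquet ensembles containing an arbitrarily weak random-matrix perturbation, the late-time SFF is fixed by the full joint distribution of the short-time traces. The rates record only the variances of these traces, and the conjectured formula is the Gaussian special case. We then construct two local circuits on a chain of length $L$ with the same diffusive rates and the same early-time SFF. At large local dimension the conjectured formula is exact for one circuit. For the other it overestimates the suppression by a factor exponential in $L$, however weak the perturbation.

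## 1. Introduction

How a quantum system approaches equilibrium is recorded in the correlations between its levels. For an ensemble of $N\times N$ Floquet operators $U$, these correlations are measured by the spectral form factor
$$
\mathrm{SFF}(T)=\mathbb E\,|\mathrm{tr}\,U^T|^2,\qquad T=1,2,\dots
$$
The circular unitary ensemble (CUE) gives $\min(T,N)$, a ramp that meets a plateau at the Heisenberg time $T=N$. In a system with slow modes, the early ramp is multiplied by the total return probability
$$
\mathrm{TRP}(T)=1+\sum_\ell e^{-\lambda_\ell T},\tag{1}
$$
where the $\lambda_\ell$ are the relaxation rates.

Winer and Swingle [1] argued that the same rates control a second departure from the CUE, at the Heisenberg time. We describe this departure by its profile $\Delta$, a generating function $G$, and its depth $D$:
$$
\Delta(t)=\lim_{N\to\infty}\big[\mathrm{SFF}(N+t)-\min(N+t,N)\big],\qquad
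\sum_{t\in\mathbb Z}\Delta(t)e^{i\omega t}=\frac{G(\omega)-1}{4\sin^2(\omega/2)},\qquad D=-\Delta(0).\tag{2}
$$
The Floquet formula of [1] is equivalent to $G=G_{\rm WS}$, where
$$
G_{\rm WS}(\omega)=\prod_\ell\frac{(1-e^{-\lambda_\ell})^2}{|1-e^{-\lambda_\ell+i\omega}|^2}.\tag{3}
$$
The formula was derived semiclassically and tested on block random matrices. It was conjectured for every system in the unitary class whose Thouless time is much shorter than its Heisenberg time. For many-body diffusion it predicts an exponentially wide Gaussian crossover from ramp to plateau.

We will see that the rates do not contain enough information for any such formula to hold.

To state our results, write $U=U_0W$. Here $U_0$ is any random unitary, and $W$ is an independent Brownian motion on the unitary group, run for a time $\gamma>0$:
$$
dW=W\big(i\,dH-\tfrac12ds\big),\qquad \mathbb E\,dH_{ab}\,dH_{cd}=\delta_{ad}\delta_{bc}\,ds/N .
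$$
For small $\gamma$, $W$ is a Gaussian unitary kick of strength $\sqrt\gamma$. Our only assumption concerns the traces $Y_k=\mathrm{tr}\,U_0^k$.

**(H)** As $N\to\infty$, the $Y_k$ converge jointly in law to variables $Y_k^\infty$, their second moments converge to those of $Y_k^\infty$, and $\sup_N\sum_k e^{-\gamma k/2}\,\mathbb E|Y_k|^2<\infty$.

The limits need not be Gaussian or independent. Throughout, we abbreviate
$$
f_k(\omega)=|1-e^{ik\omega}|^2/k .
$$

**Result 1 (the general formula).** Under (H), the traces $\mathrm{tr}\,U^k$ converge jointly in law, with their second moments, to
$$
Z_k=e^{-\gamma k/2}Y_k^\infty+\sqrt{k(1-e^{-\gamma k})}\;\zeta_k .\tag{4}
$$
The $\zeta_k$ are standard complex Gaussians, independent of each other and of $Y^\infty$. The limit $\Delta(t)$ exists, is absolutely summable, and is given by
$$
G(\omega)=\lim_{J\to\infty}e^{\sum_{k\le J}f_k(\omega)}\;\mathbb E\,e^{i[\xi_J(\theta+\omega)-\xi_J(\theta)]},\qquad
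\xi_J(\theta)=-2\,\mathrm{Im}\sum_{k\le J}\frac{Z_k}{k}e^{-ik\theta},\tag{5}
$$
where $\theta$ is uniform on the circle. It obeys the sum rule
$$
\sum_t\Delta(t)=-\sum_{k\ge1}\big(\mathbb E|Z_k|^2-k\big).\tag{6}
$$

The function $\xi_J/2\pi$ is the fluctuating part of the level staircase, truncated at time $J$. Thus $G$ is the characteristic function of the smoothed number of levels in an arc, evaluated at $2\pi$ and divided by its CUE value.

**Result 2 (a many-body counterexample).** Consider the two nearest-neighbor circuits A and B of Section 5, on a chain of $L\ge2$ charges. Take their local dimension to infinity, with $0<\gamma\le1$ fixed.

1. Both have the same return probability (1), that of a diffusing lattice gas. Both satisfy $\mathrm{SFF}(T)\to T\cdot\mathrm{TRP}(T)$ for every fixed $T$.
2. Circuit A obeys (3). Circuit B does not, and $D_{\rm B}<D_{\rm A}$.
3. Although $D_{\rm B}$ grows exponentially with $L$,
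$$
D_{\rm B}\le Ce^{-\varepsilon L}D_{\rm A}.\tag{7}
$$

The constants $C,\varepsilon>0$ do not depend on $L$ or $\gamma$. Statements 2 and 3 also hold in the limit $\gamma\to0$.

The order of limits matters to our proofs: $N\to\infty$ is always taken before $\gamma\to0$. The Thouless time stays finite as $N\to\infty$, so the separation of scales required in [1] is satisfied. In the circuits, $W$ is the only nonlocal ingredient, and the charges equilibrate without it. In the two simpler examples of Section 3, $W$ is just the interaction between two subsystems.

Formula (3) goes back to work on disordered metals by Kravtsov and Mirlin [2] and Andreev and Altshuler [3]. The idea of obtaining oscillatory level correlations from an exponential of the staircase appears in Haldane's harmonic fluid [4], in Bogomolny and Keating [5], and in Mehlig and Wilkinson [6]. There the average is evaluated with Gaussian fluctuations or independent orbits. Non-Gaussian traces in extended circuits were studied at early times in [7, 8], and our circuits are variants of the model of Friedman, Chan, De Luca and Chalker [9]. The finite-$N$ calculation in Section 4.1 uses the standard eigenvalue-shift method for Brownian ensembles [10, 11]; see also [12]. What we add is (1) a proof of (5) for arbitrary trace statistics, (2) counterexamples to the conjecture of [1], and (3) a proof that the failure can be exponentially large in a local hydrodynamic system.

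Section 2 reviews the conjectured formula. Section 3 explains which parts of it survive and gives two simple counterexamples. Section 4 derives Result 1, Section 5 derives Result 2, and Section 6 gives an outlook. Three estimates for the circuits are placed in the appendices.

## 2. Review of the Late-Time Suppression

It helps to think of the suppression as coming from a random shift $\nu$ of the Heisenberg time. Let $\nu$ be integer-valued, with mean zero, finite variance and characteristic function $\chi(\omega)$. Set
$$
h(t)=\mathbb E\min(t,\nu)-\min(t,0).
$$
Then $h(t)=-\mathbb E(\nu-t)_+$ for $t\ge0$, and $h(t)=-\mathbb E(t-\nu)_+$ for $t\le0$. The second difference of $h$ is $\delta_{t,0}-\mathbb P(\nu=t)$. It follows that
$$
\sum_th(t)e^{i\omega t}=\frac{\chi(\omega)-1}{4\sin^2(\omega/2)},\qquad h(0)=-\tfrac12\mathbb E|\nu|,\qquad\sum_th(t)=-\tfrac12\mathbb E\nu^2.\tag{8}
$$

The prescription of [1] convolves the CUE kink with one kernel $\tanh(\lambda_\ell/2)e^{-\lambda_\ell|n|}$ for each mode. This amounts to $\Delta=h$, with $\nu$ a sum of independent variables having these laws. The characteristic function of that sum is (3). Expanding its logarithm gives
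$$
G_{\rm WS}(\omega)=\exp\Big(-\sum_{k\ge1}[\mathrm{TRP}(k)-1]\,f_k(\omega)\Big).\tag{9}
$$

We will need a lower bound on the predicted depth. The variance of $\nu$ is
$$
\sigma^2=2\sum_kk\,[\mathrm{TRP}(k)-1].
$$
A summand with variance $v$ has fourth cumulant $v+3v^2$, so $\mathbb E\nu^4\le6\sigma^4+\sigma^2$. Hölder's inequality in the form $\sigma^6\le(\mathbb E|\nu|)^2\,\mathbb E\nu^4$ now gives
$$
D_{\rm WS}\ge\frac{\sigma}{2\sqrt{6+\sigma^{-2}}}.\tag{10}
$$
For any $G$, Fourier inversion of (2) gives
$$
D=\int_{-\pi}^{\pi}\frac{1-G(\omega)}{4\sin^2(\omega/2)}\,\frac{d\omega}{2\pi}.\tag{11}
$$

The formula in [1] refers to the connected SFF. All our examples are invariant under a global phase, so their disconnected SFF vanishes.

## 3. The Sum Rule and the Gaussian Case

Equation (6) is the sum rule of [1, 13]. It involves only second moments, so the early-time SFF always determines the area of the suppression. The shape depends on more.

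Suppose that, conditionally on some of the disorder, the $Y_k^\infty$ are independent circular Gaussians with variances $kX_k$. By (4), the $Z_k$ are then conditionally Gaussian with variances $k[1+e^{-\gamma k}(X_k-1)]$. A circular Gaussian $Z_k$ of variance $kv$ contributes a factor $e^{-vf_k}$ to the average in (5). Hence
$$
G(\omega)=\mathbb E\exp\Big(-\sum_{k\ge1}e^{-\gamma k}(X_k-1)f_k(\omega)\Big).\tag{12}
$$
The early ramp is $T\cdot\mathrm{TRP}(T)$, with $\mathrm{TRP}(k)=1+e^{-\gamma k}(\mathbb EX_k-1)$.

If the $X_k$ are deterministic, (12) is exactly (9). In general, Jensen's inequality and (11) give
$$
G\ge G_{\rm WS},\qquad D\le D_{\rm WS}.\tag{13}
$$
The second inequality is strict if the exponent in (12) is nonconstant for every $\omega\ne0$. So for Gaussian mixtures the conjectured depth survives as an upper bound.

Two examples show that strict inequality occurs in very simple systems. Let $V$ and $V'$ be independent CUE matrices of size $n\to\infty$, and put $x=e^{-\gamma}$. We use the facts that $\mathrm{tr}\,V^k/\sqrt k$ converge jointly to independent standard complex Gaussians [14], and that $\mathbb E|\mathrm{tr}\,V^k|^2=\min(k,n)$. These verify (H) in both cases.

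**A spin coupled to a bath.** Take $U_0=\mathrm{diag}(1,e^{i\varphi})\otimes V$, with $\varphi$ uniform. Then $X_k=2+2\cos k\varphi$ and $\mathrm{TRP}(T)=1+e^{-\gamma T}$. This is the return probability of two sectors mixing at rate $\gamma$. It is the same as for $U_0=V\oplus V'$, which has $X_k=2$ and obeys (3). For the spin, however, (12) gives
$$
G(\omega)=G_{\rm WS}(\omega)\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{|1-xe^{i\varphi}|^4}{|1-xe^{i(\varphi+\omega)}|^2\,|1-xe^{i(\varphi-\omega)}|^2}.
$$
The integrand is nonconstant for $\omega\ne0$ and its logarithm has mean zero, so the integral exceeds one. The coherence between the two spin states averages out of the ramp but returns at the Heisenberg time.

**Two chaotic subsystems.** Take $U_0=V\otimes V'$. Conditionally on the limiting traces of $V'$, the $X_k/k$ are independent exponential variables of mean one. Therefore
$$
G(\omega)=\frac{|1-xe^{i\omega}|^2}{(1-x)^2}\prod_{k\ge1}\frac1{1+x^k|1-e^{ik\omega}|^2}.
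$$
Formula (9) would replace each factor $1/(1+y)$ by $e^{-y}$.

## 4. A Derivation from Dyson Brownian Motion

We first average over $W$ exactly, at finite $N$. We then take the limit near the Heisenberg time, and finally express the answer through the traces of $U$.

### 4.1 The Average over the Perturbation

Fix $U_0$, with eigenvalues $u_1,\dots,u_N$, and an integer $T\ge1$. Define
$$
r=e^{-\gamma T/2N},\qquad\Theta(z)=\prod_{j=1}^N\frac{z-ru_j}{1-r\bar u_jz}=\sum_{n\ge0}\beta_nz^n .
$$
On the unit circle $\Theta$ has modulus one and winding number $N$. Thus $\sum_n|\beta_n|^2=1$ and $\sum_nn|\beta_n|^2=N$. We claim that
$$
\mathbb E_W|\mathrm{tr}\,U^T|^2=\sum_{n\ge0}|\beta_n|^2\min(T,n)+\frac{|\beta_T|^2}{4\sinh^2(\gamma T/2N)}.\tag{14}
$$
By continuity we may assume that the $u_j$ are distinct.

An irreducible character is an antisymmetrized monomial $\prod_ju_j^{d_j}$ divided by the Vandermonde determinant $\mathcal V$. Averaging over $W$ multiplies it by $e^{-\gamma\mathcal C/2N}$. The Casimir $\mathcal C$ is $\sum_j(d_j-\frac{N-1}2)^2$ minus the same sum for the exponents $0,\dots,N-1$.

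Expand $\mathcal V\sum_{j,l}(u_j/u_l)^T$ in monomials. For $j\ne l$, a monomial of $\mathcal V$ with exponents $d_1,\dots,d_N$, multiplied by $(u_j/u_l)^T$, acquires the factor $r^{2T+2d_j-2d_l}$. Therefore
$$
\mathbb E_W|\mathrm{tr}\,U^T|^2=N+r^{2T}\sum_{j\ne l}\Big(\frac{u_j}{u_l}\Big)^T\,\frac{\mathcal V(\dots,r^2u_j,\dots,r^{-2}u_l,\dots)}{\mathcal V(u)}.
$$
Put $v_{jl}=u_j/u_l$ and
$$
A_j=r^{T-N+1}u_j^T\prod_{i\ne j}\frac{r^2u_j-u_i}{u_j-u_i},\qquad\text{so that}\qquad
\bar A_l=r^{T+N-1}u_l^{-T}\prod_{i\ne l}\frac{r^{-2}u_l-u_i}{u_l-u_i}.
$$
The $(j,l)$ term differs from $A_j\bar A_l$ only in the factors linking $u_j$ and $u_l$. Their ratio is
$$
\frac{(1-v_{jl})(1-r^4v_{jl})}{(1-r^2v_{jl})^2}=1-\frac{(1-r^2)^2v_{jl}}{(1-r^2v_{jl})^2}.
$$
This vanishes for $j=l$, so the diagonal can be included:
$$
\mathbb E_W|\mathrm{tr}\,U^T|^2=N+\Big|\sum_jA_j\Big|^2-(1-r^2)^2\sum_{j,l}\frac{A_j\bar A_l\,v_{jl}}{(1-r^2v_{jl})^2}.\tag{15}
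$$

On the unit circle $\bar\Theta=1/\Theta$, so $\bar\beta_n=\oint z^{n-1}\Theta(z)^{-1}dz/2\pi i$. Taking the residues at $z=ru_j$ gives
$$
\bar\beta_{T+n}=e^{i\vartheta}(r^{-1}-r)\sum_jA_j(ru_j)^n\qquad(n\ge0),
$$
where $e^{i\vartheta}=-\prod_j(-\bar u_j)$. The second term of (15) is therefore $|\beta_T|^2/(r^{-1}-r)^2$, and the third is $-\sum_{n\ge1}n|\beta_{T+n}|^2$. Substituting $N=\sum_nn|\beta_n|^2$ proves (14).

### 4.2 The Form Factor near the Heisenberg Time

Set $T=N+t$ with $t$ fixed, so that $r\to e^{-\gamma/2}$. Expanding the logarithm of $\Theta$ gives
$$
\Theta(e^{i\theta})=e^{iN\theta+i\psi_N(\theta)},\qquad\psi_N(\theta)=-2\,\mathrm{Im}\sum_{k\ge1}\frac{r^kY_k}{k}e^{-ik\theta}.
$$
Define an integer random variable by $\mathbb P(\nu_N=n)=\mathbb E|\beta_{N+n}|^2$. Parseval's identity gives
$$
\mathbb E\nu_N=0,\qquad\mathbb E\nu_N^2=2\sum_kr^{2k}\,\mathbb E|Y_k|^2,\qquad
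\mathbb Ee^{i\omega\nu_N}=\mathbb E\,e^{i[\psi_N(\theta+\omega)-\psi_N(\theta)]},\tag{16}
$$
with $\theta$ uniform.

Let $\psi$ be the same series with $e^{-\gamma k/2}Y_k^\infty$ in place of $r^kY_k$. Let $\nu$ be distributed according to the averaged power spectrum of $e^{i\psi}$, with characteristic function $\chi$. The analogue of (16) holds for $\nu$.

For large $N$ we have $r^2\le e^{-3\gamma/4}$. By (H), the variances of $\nu_N$ are then bounded, and the terms of $\psi_N$ with $k>J$ have mean square $O(e^{-\gamma J/4})$, uniformly in $N$. The terms with $k\le J$ converge in law. Hence the characteristic functions in (16) converge to $\chi$, and $\nu_N\to\nu$ in law. The bounded variances also give convergence of $\mathbb E\min(t,\nu_N)$.

Averaging (14) over $U_0$ and taking the limit, we obtain
$$
\Delta(t)=\mathbb E\min(t,\nu)-\min(t,0)+\frac{\mathbb P(\nu=t)}{4\sinh^2(\gamma/2)}.
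$$
By (8), this is absolutely summable, and
$$
G(\omega)=\chi(\omega)\Big[1+\frac{\sin^2(\omega/2)}{\sinh^2(\gamma/2)}\Big]=\chi(\omega)\exp\Big(\sum_ke^{-\gamma k}f_k(\omega)\Big).\tag{17}
$$
Since $1/(4\sinh^2(\gamma/2))=\sum_kke^{-\gamma k}$, equations (8) and (16) also give
$$
\sum_t\Delta(t)=-\sum_ke^{-\gamma k}\big(\mathbb E|Y_k^\infty|^2-k\big).\tag{18}
$$

### 4.3 The Short-Time Traces

It remains to prove (4). We use the usual hydrodynamic argument for Dyson Brownian motion [15]. Let $Y_k(s)=\mathrm{tr}\,(U_0W(s))^k$ for $0\le s\le\gamma$. Itô's formula gives
$$
dY_k=dQ_k-\frac k2Y_k\,ds-\frac k{2N}\sum_{l=1}^{k-1}Y_lY_{k-l}\,ds .
$$
The $Q_k$ are continuous martingales with
$$
d\langle Q_k,\bar Q_l\rangle=\frac{kl}NY_{k-l}\,ds,\qquad d\langle Q_k,Q_l\rangle=-\frac{kl}NY_{k+l}\,ds,
$$
where $Y_0=N$ and $Y_{-k}=\bar Y_k$.

By (H), $|Y_k(0)|^2$ is uniformly integrable in $N$. The $Q_k$ have bounded brackets, and hence bounded fourth moments. Also $|Y_lY_{k-l}|/N\le|Y_l|$. Induction on $k$ shows that $\sup_s|Y_k(s)|^2$ is uniformly integrable.

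Consequently the quadratic drift tends to zero in probability, and the two brackets tend to $k^2\delta_{kl}s$ and $0$. By the martingale central limit theorem, applied conditionally on $U_0$, the $Q_k/k$ converge to independent complex Brownian motions that are independent of $Y^\infty$. Solving the limiting linear equation gives (4). Uniform integrability gives convergence of the second moments.

Now insert (4) into (5). The $\zeta_k$ contribute the factor $\exp(-\sum_{k\le J}(1-e^{-\gamma k})f_k)$, and the $Y_k^\infty$ contribute a factor tending to $\chi$. So (5) equals (17). Similarly, $\mathbb E|Z_k|^2-k=e^{-\gamma k}(\mathbb E|Y_k^\infty|^2-k)$, so (18) is (6). This proves Result 1.

## 5. A Counterexample from Many-Body Hydrodynamics

### 5.1 The Two Circuits

Each site $j=0,\dots,L$ carries a $q$-state qudit. Sites $1,\dots,L$ also carry a charge $n_j\in\{0,1\}$. Bond $e=1,\dots,L$ joins sites $e-1$ and $e$ and carries an $m$-state coin. We fix $m\ge3$ and put $p=1/m$. Then $N=(2m)^Lq^{L+1}$, and we take $q\to\infty$. From now on $C$ and $\varepsilon$ are positive constants depending only on $m$.

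For $e\ge2$, let $S_e$ exchange the two charges on bond $e$. Let $S_1$ flip the charge on site 1, which models a reservoir. The gate on bond $e$ is
$$
\Gamma_e=\sum_{c=0}^{m-1}\sum_xF|c\rangle\langle c|\;\otimes\;S_e^{\delta_{c,0}}|x\rangle\langle x|\;\otimes\;V_{e,w(c,x)}.
$$
Here $F$ is the Fourier matrix on the coin, and $x$ runs over the charge states on the bond. The $V_{e,w}$ are independent Haar unitaries on the two qudits, indexed by a label $w$. We call the bond *active* when $c=0$ and *idle* otherwise. The circuits differ only in their labels:

- In circuit A, $w(c,x)=(c,x)$.
- In circuit B, $w(0,x)=(0,x)$, while $w(c,x)=c$ for $c\ne0$.

Thus the qudit gate on an idle bond depends on the charges in A but not in B. One period is
$$
U_0=e^{i\sum_j\varphi_jn_j}\prod_{e\ \rm even}\Gamma_e\prod_{e\ \rm odd}\Gamma_e ,
$$
with independent uniform fields $\varphi_j$. Charge is conserved everywhere except at the reservoir.

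The sectors are the $2^L$ charge configurations. In both circuits, the transition matrix between sectors over one period is that of a symmetric exclusion process:
$$
M=M_{\rm even}M_{\rm odd},\qquad M_{\rm even/odd}=\prod_{e\ \rm even/odd}(1-p+pS_e).
$$
The two factors are positive definite, so the eigenvalues of $M$ lie in $(0,1]$. Appendix B shows that the eigenvalue 1 is simple and that all others are at most $e^{-\varepsilon/L^3}$.

With probability $1-e^{-\gamma}$, the perturbation $W$ resets the sector uniformly. The trace of the $T$th power of the full transition matrix is therefore
$$
\mathrm{TRP}(T)=1+e^{-\gamma T}(\mathrm{tr}\,M^T-1),\tag{19}
$$
which has the form (1).

### 5.2 The Traces at Large Local Dimension

Appendix A shows that both circuits satisfy (H). It also shows that, given $\varphi$, the $Y_k^\infty$ are independent circular Gaussians with variances $kX_k$, where
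$$
X_k=\mathbb E_{\rm coins}\sum_{(s,s')}e^{i\sum_{t=1}^k\varphi\cdot[s(t)-s'(t)]}.\tag{20}
$$
In this formula the coin values are independent and uniform on every bond in every period. Given the coins, a charge trajectory $s(t)$ is determined by its starting point. The sum runs over pairs of trajectories that close after $k$ periods and produce the same label at every gate.

In circuit A the labels determine the trajectory, so $s=s'$ and $X_k=\mathrm{tr}\,M^k$.

In circuit B the two trajectories need only agree on active bonds. Their difference is then constant in time, and the phase in (20) is $e^{ik\varphi\cdot(s-s')}$. Averaging over $\varphi$ leaves only $s=s'$. A pair with $s\ne s'$ requires a specified bond to stay idle for all $k$ periods. Thus
$$
\mathbb EX_k=\mathrm{tr}\,M^k,\qquad|X_k-\mathrm{tr}\,M^k|\le4^L(1-p)^k.\tag{21}
$$
Statement 1 of Result 2 follows from (4), (19) and (21). Equation (12) shows that circuit A obeys (3).

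We can compute $X_1$ in circuit B explicitly. In one period, only the gate on bond $e$ can change the total charge to its right. A closed trajectory therefore moves no charge. Bond 1 must be idle, and the charges must be constant on each cluster of sites joined by active bonds.

A cluster of two or more sites contributes 2 to (20). An isolated site contributes $2(1+\cos\varphi_j)$. Hence
$$
X_1=(1-p)\,\mathbb E_{\rm coins}\Big[2^{\#\text{clusters}}\prod_{j\ \rm isolated}(1+\cos\varphi_j)\Big],\tag{22}
$$
where the average is now over bonds $2,\dots,L$. The number of clusters is one more than the number of idle bonds among these. So
$$
\Lambda:=\mathrm{tr}\,M=\mathbb EX_1=2(1-p)(2-p)^{L-1}.\tag{23}
$$

Since $X_k$ depends on $\varphi$ only through $k\varphi$, the Fourier mode $e^{i\varphi_1}$ occurs only in $X_1$. Its coefficient in (22) is positive. The exponent in (12) is therefore nonconstant for every $\omega\ne0$, and (13) gives $D_{\rm B}<D_{\rm A}$. This proves statement 2.

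### 5.3 The Depth of the Suppression

For circuit A, we have $\Lambda\ge20/9$ and $\gamma\le1$. Thus $\sigma^2\ge2(\Lambda-1)/e\ge\Lambda/e>4/5$, and (10) gives
$$
D_{\rm A}\ge\sqrt\Lambda/9.\tag{24}
$$

For circuit B, put $a_k=(X_k-1)_+$. Equation (12) gives $G\ge\mathbb E\exp(-\sum_ka_kf_k)$. For fixed $\varphi$, this exponential is the characteristic function of a compound Poisson variable with jumps $\pm k$, each at rate $a_k/k$. That variable has mean zero and variance $2\sum_kka_k$. Using (8) and (11), and applying Cauchy–Schwarz at fixed $\varphi$, we find
$$
D_{\rm B}\le\mathbb E\Big(\frac12\sum_kka_k\Big)^{1/2}\le\mathbb E\sqrt{X_1}+\Big(\sum_{k\ge2}k\,\mathbb Ea_k\Big)^{1/2}.\tag{25}
$$
We show that both terms are exponentially smaller than $\sqrt\Lambda$.

**The first term.** Weighting the coins by $2^{\#\text{clusters}}$ leaves the bonds independent, each idle with probability $b=2(1-p)/(2-p)$. Consider the even sites with $2\le j\le L-1$. Their adjacent pairs of bonds are disjoint, so under this weighting they are isolated independently, each with probability $b^2$. Averaging (22) over all the other fields gives
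$$
\Lambda\prod_j(1+b^2\cos\varphi_j),
$$
where the product is over these even sites. The binomial series gives $\mathbb E\sqrt{1+y\cos\varphi}\le1-y^2/16$ for $0\le y\le1$. Conditional Jensen then yields
$$
\mathbb E\sqrt{X_1}\le\sqrt\Lambda\,(1-b^4/16)^{\lfloor(L-1)/2\rfloor}.\tag{26}
$$

**The second term.** Squaring $1-p+pS_e$ replaces $p$ by $p'=2p(1-p)$, and $p'>p$. Bound $\mathrm{tr}\,M^2$ by the squared Hilbert–Schmidt norm of $M$, and use (23) with $p'$ in place of $p$:
$$
\mathrm{tr}\,M^2\le\mathrm{tr}\,(M_{\rm even}^2M_{\rm odd}^2)=2(1-p')(2-p')^{L-1}\le\Lambda\Big(\frac{2-p'}{2-p}\Big)^{L-1}.\tag{27}
$$
For $k\ge2$ we have $\mathbb Ea_k\le\mathrm{tr}\,M^k\le\mathrm{tr}\,M^2$. From (21) and Appendix B we also have
$$
|X_k-1|\le4^L(1-p)^k+2^Le^{-\varepsilon k/L^3}.\tag{28}
$$
Use the first bound for $k\le CL^4$. By (28), the remaining terms of the sum total at most one if $C$ is large enough. Since $\mathrm{tr}\,M^2\ge1$,
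$$
\sum_{k\ge2}k\,\mathbb Ea_k\le CL^8\,\mathrm{tr}\,M^2.\tag{29}
$$

Equations (25)–(27) and (29) give $D_{\rm B}\le Ce^{-\varepsilon L}\sqrt\Lambda$. Together with (24), this proves (7). Appendix C proves that $D_{\rm B}$ nevertheless grows exponentially.

None of these constants depends on $\gamma$. At fixed $L$, equation (28) and the bound $f_k\le4k\sin^2(\omega/2)$ justify dominated convergence in (11) and (12) as $\gamma\to0$. The strict Jensen argument also applies to (12) at $\gamma=0$. This completes the proof of Result 2.

## 6. Outlook

The early ramp measures the mean square of the traces. The rounding at the Heisenberg time depends on their whole distribution. In an extended system the mean square can be dominated by exponentially rare samples, and then the two measurements disagree. By (6), circuits A and B have suppressions of equal area, yet their depths differ exponentially. In particular, the Gaussian crossover predicted for many-body diffusion in [1] does not occur in circuit B.

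The continuous-time formula of [1] is affected as well. The static Hamiltonian $i\log U$ has a flat density of states and the same SFF as $U$ at integer times. The continuous formula replaces each discrete kernel in Section 2 by a Laplace kernel, whose variance $2/\lambda_\ell^2$ is larger and whose kurtosis is 6. Its predicted depth thus obeys (24), and it too fails for circuit B. This Hamiltonian is not local, however, and we have not treated local static Hamiltonians.

Two further questions remain open. The right side of (5) makes no reference to $W$, which suggests that the formula holds for suitable circuits without any added perturbation. Proving this would require exchanging the limits $N\to\infty$ and $\gamma\to0$, which we have not done. We also do not know the corresponding non-Gaussian formula in the orthogonal and symplectic classes.

## Appendix A. The Limit of Large Local Dimension

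Fix $\varphi$ and expand each gate in its labels. Then $Y_k$ is a sum over records $\mathbf w=(w_{e,t})$. Each term is the product of a trace of qudit gates and an amplitude $\alpha(\mathbf w)$, the trace over coins and charges. The amplitude is independent of $q$ and invariant under cyclic shifts of time.

Every label includes the coin value, and every entry of $F$ has squared modulus $1/m$. Therefore $\sum_{\mathbf w}|\alpha(\mathbf w)|^2$ equals the quantity $X_k$ in (20). In particular, it is at most $4^L$.

We use the Weingarten formula with the estimate of Collins and Matsumoto [16, Theorem 3.2]. Let $|\pi|$ be $n$ minus the number of cycles of $\pi\in S_n$. For $d>\sqrt6\,n^{7/4}$,
$$
1\le\frac{d^{\,n+|\pi|}\,\mathrm{Wg}_d(\pi)}{\mathrm{Moeb}(\pi)}\le\frac1{1-6n^{7/2}/d^2}.\tag{30}
$$
Here $\mathrm{Moeb}$ is a signed product of Catalan numbers, with $\mathrm{Moeb}(\mathrm{id})=1$ and $|\mathrm{Moeb}(\pi)|\le4^{|\pi|}$. In our application $d=q^2$.

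**Convergence of moments.** Consider $\mathbb E\big[\prod_iY_{k_i}\prod_i\bar Y_{k_i'}\big]$. Phase invariance makes it vanish unless $\sum k_i=\sum k_i'=n$. Number the periods on each side from 1 to $n$. Let $\eta,\eta'\in S_n$ send each period to the next one in its trace.

On each bond, the Haar average is a sum over two label-preserving matchings $\sigma_e,\tau_e\in S_n$, of input and output indices respectively. By (30), their weight is of order $q^{-2n-2|\sigma_e^{-1}\tau_e|}$.

An interior site lies on an odd bond $o$ and an even bond $v$. Summing its qudit indices gives
$$
q^{\,2n-|\sigma_v^{-1}\tau_o|-|\tau_v^{-1}\eta'^{-1}\sigma_o\eta|}.
$$
An end site on bond $e$ gives $q^{\,n-|\tau_e^{-1}\eta'^{-1}\sigma_e\eta|}$. The powers proportional to $n$ cancel, so each term is of order $q^{-g}$, with
$$
g=2\sum_e|\sigma_e^{-1}\tau_e|+\sum_{\rm interior}\Big(|\sigma_v^{-1}\tau_o|+|\tau_v^{-1}\eta'^{-1}\sigma_o\eta|\Big)+\sum_{\rm ends}|\tau_e^{-1}\eta'^{-1}\sigma_e\eta|.\tag{31}
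$$
We have $g=0$ exactly when all the matchings equal one permutation $\pi$ with $\pi\eta=\eta'\pi$. Such a permutation pairs traces of equal length, with a cyclic shift in each pair. After summing over records, it contributes $\prod_iX_{k_i}$.

A pair of traces of length $k$ has $k$ shifts. The limiting moments are therefore those of independent circular Gaussians with variances $kX_k$. The convergence is uniform in $\varphi$. This proves joint convergence in law and convergence of second moments.

**The tail condition.** Take a single pair of traces, so that $\eta'=\eta$ is a $k$-cycle. Suppose $q\ge4$ and $k\le\sqrt q$.

For fixed matchings, the second record is a fixed rearrangement of the first. By Cauchy–Schwarz, the sum of $|\alpha(\mathbf w)\alpha(\mathbf w')|$ is at most $4^L$. By (30), the Möbius factors cost at most one of the two copies of each $|\sigma_e^{-1}\tau_e|$ in (31), and the other corrections cost a constant depending only on $L$ and $m$.

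Keep the other copy of each $|\sigma_e^{-1}\tau_e|$, the terms $|\sigma_v^{-1}\tau_o|$, and the end term for bond 1. Discard the rest of $g$. The first two families link the $2L$ matchings into a tree, so their $2L-1$ relative permutations determine every matching from $\sigma_1$. The permutation in the end term then determines $\sigma_1^{-1}\eta^{-1}\sigma_1$, which leaves at most $k$ choices of $\sigma_1$.

Finally,
$$
\sum_{\pi\in S_k}q^{-|\pi|}=\prod_{i<k}(1+i/q)\le e^{k^2/2q}.
$$
Hence $\mathbb E|Y_k|^2\le C_{L,m}\,k\,e^{Lk^2/q}\le C_{L,m}\,e^Lk$ for $k\le\sqrt q$. For larger $k$ we use $|Y_k|\le N$ and the fact that $N^2e^{-\gamma\sqrt q/2}\to0$. This verifies (H) for every $\gamma>0$.

## Appendix B. Relaxation of the Charges

Let $v$ be a unit vector orthogonal to the constants. Put $v'=M_{\rm odd}v$ and $\delta=1-\|Mv\|^2$. The factors within each layer commute and lie between 0 and 1, and
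$$
1-(1-p+pS_e)^2=\tfrac{p'}2(1-S_e)^2 .
$$
Consequently,
$$
\tfrac{p'}2\|(1-S_e)v\|^2\le\delta\quad(e\text{ odd}),\qquad
\tfrac{p'}2\|(1-S_e)v'\|^2\le\delta\quad(e\text{ even}).
$$
Also $\|v-v'\|^2\le1-\|v'\|^2\le\delta$. Thus $\|(1-S_e)v\|\le C\sqrt\delta$ for every bond.

The flip of charge $j$ is $\sigma_j^x=S_j\cdots S_2S_1S_2\cdots S_j$. Telescoping gives $\|(1-\sigma_j^x)v\|\le CL\sqrt\delta$. Orthogonality to the constants implies $\sum_j\|(1-\sigma_j^x)v\|^2\ge4$, and so $\delta\ge\varepsilon/L^3$.

Since $M$ is doubly stochastic, it preserves the orthogonal complement of the constants. After adjusting $\varepsilon$, all its eigenvalues on that complement are at most $e^{-\varepsilon/L^3}$.

## Appendix C. A Lower Bound on the Depth in Circuit B

Put $\rho_k=\min\{1,4^L(1-p)^k\}$ and $R=\sum_k\rho_kf_k$. Since $f_k\le\min(4/k,\,kf_1)$,
$$
R\le4\log L+C,\qquad R\le CL^2f_1 .
$$
Equation (21), together with $X_k\ge0$ and $\mathrm{tr}\,M^k\ge1$, gives $X_k-1\ge-\rho_k$. For $\gamma\le1$, equation (12) then implies
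$$
G\le e^R\,\mathbb Ee^{-X_1f_1/e}\le\mathbb Ee^{-X_1f_1/e}+Re^R\le\mathbb Ee^{-X_1f_1/e}+CL^6f_1 .
$$
Insert this into (11), noting that $f_1=4\sin^2(\omega/2)$. When $X_1\ge e$, the range $|\omega|\le\sqrt{e/X_1}$ contributes at least $\varepsilon\sqrt{X_1}$. Therefore
$$
D_{\rm B}\ge\varepsilon\,\mathbb E\sqrt{X_1}-CL^6.
$$

Now apply Jensen's inequality to the logarithm of (22). Isolated sites contribute nothing, because $\mathbb E\log(2+2\cos\varphi)=0$. Every larger cluster contributes $\log2$. Counting their leftmost bonds shows that there are at least $p(1-p)(L-1)$ such clusters on average. Hence
$$
\mathbb E\sqrt{X_1}\ge e^{\frac12\mathbb E\log X_1}\ge\sqrt{1-p}\;2^{\,p(1-p)(L-1)/2}.
$$
So $D_{\rm B}$ grows exponentially with $L$, uniformly in $0<\gamma\le1$.

## References

1. M. Winer and B. Swingle, "Reappearance of thermalization dynamics in the late-time spectral form factor," arXiv:2307.14415.
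2. V. E. Kravtsov and A. D. Mirlin, "Level statistics in a metallic sample: corrections to the Wigner-Dyson distribution," JETP Lett. 60, 656 (1994).
3. A. V. Andreev and B. L. Altshuler, "Spectral statistics beyond random matrix theory," Phys. Rev. Lett. 75, 902 (1995).
4. F. D. M. Haldane, "Effective harmonic-fluid approach to low-energy properties of one-dimensional quantum fluids," Phys. Rev. Lett. 47, 1840 (1981).
5. E. B. Bogomolny and J. P. Keating, "Gutzwiller's trace formula and spectral statistics: beyond the diagonal approximation," Phys. Rev. Lett. 77, 1472 (1996).
6. B. Mehlig and M. Wilkinson, "Spectral correlations: understanding oscillatory contributions," arXiv:cond-mat/9905412.
7. S. J. Garratt and J. T. Chalker, "Local pairing of Feynman histories in many-body Floquet models," arXiv:2008.01697.
8. A. Chan, A. De Luca and J. T. Chalker, "Spectral Lyapunov exponents in chaotic and localized many-body quantum systems," arXiv:2012.05295.
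9. A. J. Friedman, A. Chan, A. De Luca and J. T. Chalker, "Spectral statistics and many-body quantum chaos with conserved charge," Phys. Rev. Lett. 123, 210603 (2019).
10. A. Pandey and P. Shukla, "Eigenvalue correlations in the circular ensembles," J. Phys. A 24, 3907 (1991).
11. E. Brézin and S. Hikami, "Spectral form factor in a random matrix theory," Phys. Rev. E 55, 4067 (1997).
12. P. J. Forrester, M. Kieburg, S.-H. Li and J. Zhang, "Dip-ramp-plateau for Dyson Brownian motion from the identity on U(N)," arXiv:2206.14950.
13. R. Barney, M. Winer, C. L. Baldwin, B. Swingle and V. Galitski, "Spectral statistics of a minimal quantum glass model" (2023).
14. P. Diaconis and M. Shahshahani, "On the eigenvalues of random matrices," J. Appl. Probab. 31A, 49 (1994).
15. H. Spohn, "Dyson's model of interacting Brownian motions at arbitrary coupling strength," Markov Process. Related Fields 4, 649 (1998).
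16. B. Collins and S. Matsumoto, "Weingarten calculus via orthogonality relations: new applications," arXiv:1701.04493.
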